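\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cosk}{cosk}
\theoremstyle{definition}
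\newtheorem{Def}{Definition}[subsection]
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Exm}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem*{ThmGroup}{Theorem \ref{Thm:Group}}
\newtheorem*{ThmRed}{Theorem \ref{Thm:Red}}
\newtheorem*{ThmStack}{Theorem \ref{Thm:Stack}}

\title{Strict models for group actions on affine derived schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hekking showed that a homotopy coherent $\G_m$-action on an affine derived scheme amounts to a simplicial graded ring, that is, to a levelwise coaction. We determine all flat affine group schemes of finite presentation for which the same is true: they are those with no copy of $\G_a$ in a geometric fibre of positive characteristic. Every other group has an action with no levelwise model. We then use derived Rees algebras to restore the equivalence for reductive groups, over any field and over $\Z$, on homotopically finitely presented algebras. Over a field of positive characteristic this characterizes reductivity. The first result extends to a criterion for all quasi-compact algebraic stacks with affine diagonal.
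\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
An affine group scheme $G$ can act on an affine derived scheme in two senses. A \emph{strict} action is a simplicial ring with a coaction of $\OO(G)$ in each level, compatible with faces and degeneracies. A \emph{coherent} action is a derived stack affine over $BG$. Moduli problems produce actions of the second kind, while representation theory applies directly to those of the first.

For $G=\G_m$, the two notions were identified in \cite{Hekking}, as the first step in the construction of derived projective spectra and blow-ups. In this article we find the exact range of groups for which that identification holds.

\subsection{Gradings and coactions}
Let $G$ be a flat affine group scheme over a discrete ring $k$, and let $R$ be a simplicial $k$-algebra with trivial coaction. Write $\Str^G_R$ for the $\infty$-category obtained from simplicial $R$-algebras with levelwise coaction by inverting the underlying weak equivalences. Write $\Alg^G_R$ for the opposite of the $\infty$-category of affine derived $R$-schemes with coherent $G$-action. The cobar construction gives a functor
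\[
\Phi\colon \Str^G_R\to\Alg^G_R .
\]
A preimage under $\Phi$ is called a \emph{strict model}. For $G=\G_m$, the source is the category of graded $R$-algebras, and the first main theorem of \cite{Hekking} says that $\Phi$ is an equivalence; see Theorem 4.6.2 and Remarks 2.1.2 and 4.1.1 there. We extend it as follows.

\begin{ThmGroup}
Suppose that $G$ is of finite presentation. The following are equivalent.
\begin{enumerate}
\item $\Phi\colon\Str^G_R\to\Alg^G_R$ is an equivalence.
\item Every object of $\Alg^G_R$ has a strict model.
\item For every map from $\pi_0R$ to an algebraically closed field $K$ of positive characteristic, $G_K$ has no subgroup isomorphic to $\G_a$.
\end{enumerate}
\end{ThmGroup}

Thus the equivalence holds for all finite locally free group schemes and for all affine algebraic groups in characteristic zero, although taking invariants need not be exact. It fails for $\GL_2$ over $\F_p$ and over $\Z$. As for $\G_m$, it globalizes to any derived base scheme (Corollary \ref{Cor:Glob}). On truncated algebras it holds for every flat affine $G$ (Proposition \ref{Prop:Compare}).

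\subsection{Finitely presented algebras}
In view of the failure for $\GL_n$, one would like to know what happens for algebras that are \emph{homotopically finitely presented} (hfp), meaning that the underlying $k$-algebra is a compact object. These need not be truncated. Here the dividing line is reductivity.

\begin{ThmRed}
\leavevmode
\begin{enumerate}
\item Let $k$ be a regular Noetherian ring and $G\subset\SL_{n,k}$ a flat closed subgroup with affine quotient, for example a split reductive group. Then $\Phi\colon\Str^G_k\to\Alg^G_k$ is an equivalence on the full subcategories of hfp algebras.
\item Let $G$ be an affine group scheme of finite type over a field $k$. If $k$ has characteristic zero or $(G_{\bar k})^0_{\mathrm{red}}$ is reductive, then the same conclusion holds. Otherwise some hfp object of $\Alg^G_k$ has no strict model.
\end{enumerate}
\end{ThmRed}

One cannot weaken hfp to almost of finite presentation (Remark \ref{Rem:afp}). We do not treat singular base rings in (1).

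\subsection{Algebraic stacks}
The functor $\Phi$ makes sense with $BG$ replaced by any quasi-compact algebraic stack $X$ with affine diagonal. It has a linear analogue $\Psi$, from the derived category of the abelian category of quasi-coherent sheaves to $\QCoh(X)$. Following \cite{HNR}, call $X$ \emph{poorly stabilized} if the stabilizer of some geometric point of positive characteristic contains $\G_a$.

\begin{ThmStack}
For such $X$, the following are equivalent.
\begin{enumerate}
\item $\Phi\colon\Str(X)\to\Alg(X)$ is an equivalence.
\item $\Phi$ is essentially surjective.
\item $\Phi$ is full.
\item $\Psi$ is an equivalence.
\item $X$ is not poorly stabilized, and $X[1/N]$ has finite cohomological dimension for some $N\geq1$.
\end{enumerate}
If $X$ has finitely presented inertia, the first half of \textup{(5)} implies the second.
\end{ThmStack}

The closest earlier work, apart from \cite{Hekking}, concerns $\Psi$. Neeman \cite{Neeman} discovered that left completeness fails for representations of $\G_a$ in positive characteristic. Hall, Neeman and Rydh \cite{HNR} showed that $\Psi$ is not full if $X$ is poorly stabilized, and that it is an equivalence if $\QCoh(X)$ is compactly generated. Together with \cite[Thm.\ 1.12]{AHHR}, this settles (4) when all closed points have positive characteristic. Hall \cite[Thm.\ C]{Hall} proved (4) when $X$ has finite cohomological dimension. Our proof of (5) $\Rightarrow$ (4) combines the methods of these papers. What we add is the passage to algebras, the objects without strict models, the exact condition in mixed characteristic, and Theorem \ref{Thm:Red}. The representation theory in the latter rests on work of van der Kallen \cite{vdK}.

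\subsection{Conventions}
We write $\Alg$ for the $\infty$-category of simplicial commutative rings. A \emph{stack} is a classical quasi-compact algebraic stack with affine diagonal. For a stack $X$, we write $\QCoh(X)$ and $\Alg(X)$ for the $\infty$-categories of quasi-coherent modules and algebras, as in \cite{Hekking}. A \emph{sheaf} is an object of the heart $\cA_X$ of $\QCoh(X)$.

Grading is homological: $M$ is $a$-connective if $\pi_iM=0$ for $i<a$, and $a$-truncated if $\pi_iM=0$ for $i>a$. Tensor products, symmetric powers, pullbacks and pushforwards are derived unless we say otherwise. A functor is \emph{full} if it is so on homotopy categories. Localizations are formed in a larger universe.

\subsection{Summary}
In \S\ref{Sec:Tot} we construct a candidate inverse of $\Phi$, and show that its success depends only on underlying modules. In \S\ref{Sec:Obs} we construct algebras without strict models. Theorems \ref{Thm:Stack} and \ref{Thm:Group} are proved in \S\ref{Sec:Prod}. In \S\ref{Sec:Red} we prove Theorem \ref{Thm:Red}, by degenerating an hfp algebra to symmetric algebras of perfect complexes, whose cohomology can be estimated.

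\section{Strict algebras and totalization}\label{Sec:Tot}
In this section, $X$ is a stack, or $BG$ for an arbitrary flat affine group scheme $G$. Fix a faithfully flat map $p\colon U\to X$ with $U$ affine, and write $p_n\colon U_n\to X$ for its \v{C}ech nerve. Then $\QCoh(X)$ and $\Alg(X)$ are the limits of the corresponding categories on the affine schemes $U_n$.

A \emph{strict algebra} is a simplicial commutative algebra in $\cA_X$. Fix one, say $\RR$. Let $\Str(X)_\RR$ be the localization of the category of strict $\RR$-algebras at the weak equivalences. Then $A\mapsto p_\bullet^*A$ induces
\[
\Phi_\RR\colon\Str(X)_\RR\to\Alg(X)_{\RR/}.
\]
We omit $\RR$ when it is $\OO_X$. For $X=BG$ this is the functor of the introduction.

\subsection{Admissible modules}
The functors $p_n^*$ also induce the conservative $t$-exact functor $\Psi\colon D(\cA_X)\to\QCoh(X)$. Its right adjoint is
\[
Q(M)=\lim_{[n]\in\Delta}p_{n*}p_n^*M,
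\]
where the limit is taken in $D(\cA_X)$.

\begin{Def}
An object $M\in\QCoh(X)$ is \emph{admissible} if the counit $\Psi QM\to M$ is an equivalence. An algebra is admissible if its underlying object of $\QCoh(X)$ is. We say that $X$ has \emph{bounded products} if the countable product functor of $\cA_X$ has finite cohomological dimension.
\end{Def}

Part (1) of the next lemma is well known, see \cite[Thm.\ C.1]{HNR}.

\begin{Lem}\label{Lem:Adm}
\leavevmode
\begin{enumerate}
\item Truncated objects are admissible, and $\Psi$ is an equivalence on truncated objects.
\item Suppose that for every $a$ there are $e\geq a$ and a family of generators $W$ of $\cA_X$ such that $\RHom(W,\tau_{>e}M)$ is $a$-connective. Then $M$ is admissible.
\item If $X$ has bounded products, every object is admissible and $\Psi$ is an equivalence.
\end{enumerate}
\end{Lem}

\begin{proof}
For a cosimplicial diagram of $m$-truncated objects, the fibre of the map from the limit to the $n$th partial totalization is $(m-n)$-truncated. So $p^*$ commutes with such limits. As $p^*p_{\bullet*}p_\bullet^*M$ has limit $p^*M$, truncated objects are admissible. Since $\Psi$ is conservative, the unit is invertible at $C$ whenever $\Psi C$ is admissible. This gives (1).

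By (1), the counits of $M$ and of $\tau_{>e}M$ have the same cofibre. It therefore suffices, for every $a$, to find $e\geq a$ with $Q(\tau_{>e}M)$ $a$-connective. In (2) this follows by adjunction, since the cycles of a complex are generated by maps from the $W$. In (3), if products have cohomological dimension $n$, they lower connectivity in $D(\cA_X)$ by at most $n$ \cite[Tag 07K7]{Stacks}. Hence $Q(\tau_{>e}M)=\lim_mQ(\tau_{\leq m}\tau_{>e}M)$ is $(e-n)$-connective.
\end{proof}

\subsection{The candidate inverse}
Let $\mathscr{D}$ be the 1-category of cosimplicial simplicial rings under $p_\bullet^*\RR$. For $B^\bullet\in\mathscr{D}$, put
\[
T(B^\bullet)\coloneqq\Tot(p_{\bullet*}B^\bullet)=\int_{[n]\in\Delta}(p_{n*}B^n)^{\Delta^n}.
\]
This is a limit in the 1-category of strict $\RR$-algebras, so it is computed levelwise in $\cA_X$. Some care is needed, because products in $\cA_X$ need not be exact.

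\begin{Lem}\label{Lem:Tot}
The underlying complex of $T(B^\bullet)$ is naturally $\tau_{\geq0}\lim_\Delta p_{\bullet*}B^\bullet$, with the limit taken in $D(\cA_X)$, in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ has bounded products;
\item[(ii)] $\cA_X$ is generated by vector bundles;
\item[(iii)] the normalized complexes of the $B^n$ vanish above a fixed degree.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $K$ be the product total complex of the normalized double complex of $p_{\bullet*}B^\bullet$. For cosimplicial simplicial abelian groups, the Eilenberg--Zilber map gives a natural quasi-isomorphism from the normalization of $\Tot$ to the connective cover of the product total complex. Apply this to $\Hom(V,p_{\bullet*}B^\bullet)$ for all $V\in\cA_X$. By the Yoneda lemma we get a quasi-isomorphism from the normalization of $T(B^\bullet)$ to $\tau_{\geq0}K$.

Let $K_n$ be the total complex of columns $0,\dots,n$. There is a termwise split exact sequence $0\to K\to\prod K_n\to\prod K_n\to0$. So we have to show that the termwise product $\prod K_n$ is a derived product.

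Each column is a retract of $p_*C$ for a complex $C$ on $U$. The functor $p_*\colon\QCoh(U)\to D(\cA_X)$ is $t$-exact and preserves products, so the terms of the $K_n$ form acyclic families for the product functor. This gives (iii) by Leray's acyclicity lemma, and (i) by \cite[Tag 07K7]{Stacks}.

For (ii), let $W$ be a vector bundle. The complex $\Hom(W,p_*C)=\Hom(p^*W,C)$ computes $\RHom(W,p_*C)$, so the same holds for $K_n$. If $K_n\to I_n$ are K-injective resolutions, then $\prod K_n\to\prod I_n$ thus becomes a quasi-isomorphism after applying any $\Hom(W,-)$. Since the $W$ generate, it is a quasi-isomorphism.
\end{proof}

\begin{Prop}\label{Prop:Compare}
The functor $\Phi_\RR$ is an equivalence on the full subcategories of $m$-truncated algebras, for every $m$. If $\cA_X$ is generated by vector bundles, it is an equivalence on the full subcategories of admissible algebras. If $X$ has bounded products, it is an equivalence.
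\end{Prop}

\begin{proof}
The localization of $\mathscr{D}$ at the weak equivalences is $\mathrm{Fun}(\Delta,\Alg)_{p_\bullet^*\RR/}$. This follows from \cite[Prop.\ 1.3.4.25]{HA} and the dual of \cite[Cor.\ 7.6.13]{Cisinski}, since simplicial commutative rings form a left proper model category. It contains $\Alg(X)_{\RR/}$ as the full subcategory of coCartesian diagrams.

Using $U_l\times_XU_n=U_{l+1+n}$, we have natural maps
\[
\eta\colon A\to T(p_\bullet^*A),\qquad
p_l^*T(B^\bullet)\xrightarrow{\ \alpha\ }\Tot(B^{l+1+\bullet})\xleftarrow{\ \beta\ }B^l .
\]
As $l$ varies, $\alpha$ and $\beta$ are morphisms of $\mathscr{D}$. The map $\beta$ is always a weak equivalence, because $B^l\to B^{l+1+\bullet}$ has extra codegeneracies.

Suppose that (i) or (ii) of Lemma \ref{Lem:Tot} holds. Then $T$ preserves weak equivalences, so $T,\eta,\alpha,\beta$ pass to the localizations. Let $B^\bullet$ be coCartesian and admissible. Then $Q(B^\bullet)$ is connective, so it is the underlying complex of $T(B^\bullet)$. For $l=0$, the map $\beta^{-1}\alpha$ is the composite $p^*T(B^\bullet)\to p^*p_*B^0\to B^0$, which is $p^*$ of the counit. Hence it is an equivalence. As both diagrams are coCartesian, the same holds for all $l$. For $B^\bullet=p_\bullet^*A$, this composite is a left inverse of $p^*\eta$, so $\eta$ is an equivalence for admissible $A$. Thus $T$ is inverse to $\Phi_\RR$ on admissible algebras. With Lemma \ref{Lem:Adm}(3), this proves the last two claims.

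For the first claim, use $T\circ\cosk_{m+1}$ in place of $T$, together with the natural map $B^\bullet\to\cosk_{m+1}B^\bullet$. The coskeleton models $\tau_{\leq m}$ and its normalized complex vanishes above degree $m+2$. So the same argument applies, by Lemmas \ref{Lem:Tot}(iii) and \ref{Lem:Adm}(1).
\end{proof}

\section{Algebras without strict models}\label{Sec:Obs}
Fix a stack $X$ and a strict algebra $\RR$, and let $f\colon Y\to X$ be the relative spectrum of $\pi_0\RR$. Our obstruction comes from level zero of a strict model:
\begin{equation}\tag{$*$}\label{Eq:Star}
\parbox{0.82\textwidth}{if $A$ has a strict model, then there are a sheaf $V$ and a map $V\to A$ in $\QCoh(X)$ which is surjective on $\pi_0$.}
\end{equation}

\subsection{Effacing cohomology classes}
\begin{Def}
A surjection of sheaves $W\to\OO_X$ \emph{effaces} $\xi\in H^n(X,M)$ if $\xi$ maps to zero in $\Ext^n(W,M)$. We call $X$ \emph{effaceable} if, for some $n\geq1$, a single $W$ effaces all classes in $H^n(X,M)$ for all sheaves $M$.
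\end{Def}

By dimension shifting, such a $W$ also effaces all classes of higher degree.

\begin{Prop}\label{Prop:Efface}
Suppose that $\Phi_\RR$ is essentially surjective, or that $\Phi_\RR$ or $\Psi$ is full. Then every stack $Y'$ with a representable map $g\colon Y'\to Y$ is effaceable.
\end{Prop}

\begin{proof}
By \cite{Rydh}, there is an affine map $h\colon X\to X_0$ to an algebraic stack of finite presentation over $\Z$. Up to isomorphism, there are countably many surjections from coherent sheaves onto $\OO_{X_0}$. List their underived pullbacks as $W_i\to\OO_X$, $i\geq1$. For any surjection $W\to\OO_X$, the sheaf $h_*W\times_{h_*\OO_X}\OO_{X_0}$ has a coherent subsheaf mapping onto $\OO_{X_0}$. Hence some $W_i\to\OO_X$ factors through $W$.

We claim that some $W_i$ effaces $H^{i+1}(X,f_*M)$ for all sheaves $M$ on $Y$. If not, choose $\xi_i\in H^{i+1}(Y,M_i)$ which is not effaced by $W_i$. Then no surjection $W\to\OO_X$ effaces all the $\xi_i$. Since $\QCoh(Y)$ is left complete, the $\xi_i$ give a map
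\[
\xi\colon\OO_Y\to N\coloneqq\prod\nolimits_iM_i[i+1]\simeq\bigoplus\nolimits_iM_i[i+1].
\]
Its fibre $E$ is connective, with $\pi_0E=\OO_Y$.

Suppose that the trivial square-zero extension $f_*(\OO_Y\oplus E)$ has a strict model. By \eqref{Eq:Star}, there is a surjection of sheaves $V\to f_*\OO_Y$ which lifts to $f_*E$. Then $V\times_{f_*\OO_Y}\OO_X$ effaces all $\xi_i$, a contradiction.

Next, $\xi$ defines a map $\RR[x]\to f_*(\OO_Y\oplus N)$ in $\Alg(X)_{\RR/}$ between algebras with evident strict models. If $\Phi_\RR$ or $\Psi$ is full, it follows that $\xi\colon\OO_X\to f_*N$ is represented by a roof of complexes $\OO_X\xleftarrow{\sim}C\to\bigoplus f_*M_i[i+1]$. The sheaf of $0$-cycles of $C$ then effaces all $\xi_i$, again a contradiction. This proves the claim. Put $W=W_i$ and $n=i+1$.

As $g$ is representable, $g_*$ has finite cohomological dimension $c$. For a sheaf $M$ on $Y'$, represent $g_*M$ by a complex of injectives $I^0\to I^1\to\cdots$, with cocycles $Z^c$ in degree $c$. Then $H^n(Y,Z^c)\to H^{n+c}(Y',M)$ is surjective. By the claim and adjunction, every map $\OO_{Y'}\to M[n+c]$ vanishes on $(fg)^*W$, hence on $\tau_{\leq n+c}(fg)^*W$. By Lemma \ref{Lem:Adm}(1), this truncation receives a map from a sheaf $W'$ which is surjective on $\pi_0$. Thus $W'$ effaces all classes of degree $n+c$.
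\end{proof}

\subsection{The additive group}\label{Par:Ga}
Let $K$ be a field of characteristic $p>0$. For a representation of $\G_{a,K}$ with coaction $v\mapsto\sum D_i(v)\otimes t^i$, we have $D_{p^j}^p=0$. Letting $u$ act by $D_{p^j}$ gives an exact functor $\res_j$ to $K[u]/(u^p)$-modules. It has an exact section, given by the coaction $v\mapsto\sum_{i<p}u^iv\otimes t^{ip^j}/i!$. For $n\geq1$, apply this section to a nonzero class $\eta_n\in\Ext^n_{K[u]/(u^p)}(K,K)$. We obtain $\xi_{j,n}\in H^n(\G_a,K)$ with
\[
\res_j\xi_{j,n}=\eta_n,\qquad \res_l\xi_{j,n}=0\quad(l\neq j).
\]
If $W\to K$ is a surjection from a finite-dimensional representation, then for $j\gg0$ the element $u$ kills $\res_jW$, so that $\res_jW\to K$ splits. Then $W$ does not efface $\xi_{j,n}$. Any surjection onto $K$ restricts to one of this kind. Hence \emph{$B\G_{a,K}$ is not effaceable}.

The same classes give a small counterexample.

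\begin{Prop}\label{Prop:GaEx}
There is a coherent $\G_a$-action on $A=\Sym_K(K^2\oplus K[2])$ such that no map from a representation to $A$ is surjective on $\pi_0$.
\end{Prop}

\begin{proof}
Give $\Gamma=\Sym_K(K[2])\simeq\prod_{m\geq0}K[2m]$ the trivial action. The classes $\xi_{m,2m+1}$, $m\geq1$, define a map $K\to\Gamma[1]$, hence a $\Gamma$-linear map $\xi\colon\Gamma\to\Gamma[1]$. Let $E$ be its fibre and put $A=\Sym_\Gamma(E)$. After forgetting the action, $\xi$ is null, so $A$ has the stated underlying algebra.

Suppose that a map as in the statement exists. Composing with $A\to E\to\Gamma$, we find a finite-dimensional $W$ and a map $w\colon W\to\Gamma$ such that $\xi w=0$ and the component $w_0\colon W\to K$ is surjective. The component of $\xi w$ in $K[2j+1]$ is $\xi_{j,2j+1}w_0$ plus terms which factor through shifts of $\xi_{m,2m+1}$ with $m<j$. Applying $\res_j$ gives $\eta_{2j+1}\circ\res_j(w_0)=0$. This is false for $j\gg0$.
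\end{proof}

\subsection{Large primes}\label{Par:Strata}
We use two facts from \cite[\S2]{HR15}. Every stack has a finite filtration by quasi-compact opens whose strata, with suitable finitely presented structures, are quasi-affine over some $B\GL_r$. In particular, vector bundles generate the sheaves on each stratum. Moreover, a stack has finite cohomological dimension if and only if all these strata do.

\begin{Prop}\label{Prop:Nec}
Under the hypothesis of Proposition \ref{Prop:Efface}, the stack $Y$ is not poorly stabilized, and $Y[1/N]$ has finite cohomological dimension for some $N\geq1$.
\end{Prop}

\begin{proof}
A poorly stabilized stack receives a representable map from some $B\G_{a,K}$ with $K$ of positive characteristic. So the first claim follows from \S\ref{Par:Ga}.

It suffices to prove the second for a stratum $Y'$. Let $W\to\OO_{Y'}$ efface all classes of degree $\geq n$. We may take $W$ to be a vector bundle. Let $F$ be the kernel and $\epsilon\in H^1(Y',F)$ the extension class. For $i\geq n$, every class in $H^i(Y',M)$ is the product of $\epsilon$ with a class in $H^{i-1}(Y',F^\vee\otimes M)$. Iterating, every class of degree $\geq n+m$ is a multiple of $\epsilon^m\in H^m(Y',F^{\otimes m})$.

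The stack $Y'_\Q$ is quasi-affine over $B\GL_{r,\Q}$, so it has finite cohomological dimension. Hence $N\epsilon^m=0$ for some $m$ and $N\geq1$. Then $N$ kills all cohomology of degree $\geq n+m$.
\end{proof}

\begin{Rem}\label{Rem:afp}
For $X=Y=B\GL_{2,\F_p}$, cohomology commutes with filtered colimits, so the $M_i$ in the proof of Proposition \ref{Prop:Efface} can be taken finite-dimensional. The resulting algebra has no strict model, although all its homotopy groups are finite-dimensional.
\end{Rem}

\section{Stacks with bounded products}\label{Sec:Prod}
We now prove the converse of Proposition \ref{Prop:Nec}. Throughout, $X$ is a stack and $p\colon U\to X$ is a smooth cover by an affine scheme.

\subsection{Finite cohomological dimension}
The following is the mechanism behind \cite[Thm.\ C]{Hall}, and the use of descendability and countable presentations is Hall's. We include an argument for completeness.

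\begin{Lem}\label{Lem:Hall}
If $X$ has finite cohomological dimension, then it has bounded products.
\end{Lem}

\begin{proof}
The cokernel $F$ of $\OO_X\to p_*\OO_U$ is flat and countably presented. Let $u\colon F[-1]\to\OO_X$ be the boundary map. Suppose that $u^{\otimes n}=0$. Then every $M$ is a retract of $M\otimes\mathrm{cofib}(u^{\otimes n})$, which is an iterated extension of the objects $p_*p^*(M\otimes F^{\otimes l})[-l]$ for $0\leq l<n$. With Lemma \ref{Lem:Adm}(1), this bounds products. It also shows that $\RHom(F^{\otimes i},M)$ is $(-n)$-connective for all $i$ and all connective $M$, as countably presented flat modules have projective dimension $\leq1$.

We first show that $u$ is tensor-nilpotent on a stratum $Z$ as in \S\ref{Par:Strata}, say of cohomological dimension $d$. Let $v\colon F'\to F''[d+1]$ be a map, with $F',F''$ flat sheaves on $Z$. Then $v$ kills every map $C\to F'$ with $C$ perfect. Indeed, such a map lifts to a section of $\tau_{\geq0}(C^\vee)\otimes F'$, and $H^0(Z,\tau_{\geq0}(C^\vee)\otimes F''[d+1])=0$. If $F'$ is countably presented, it has a resolution by countable sums of vector bundles, so it is a sequential colimit of perfect complexes $C_i$. Then $v$ factors through $\bigoplus C_i[1]$, so its composite with a second map of the same kind vanishes. Hence $u^{\otimes(2d+2)}$ vanishes on $Z$.

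Now induct on the number of strata. Let $Z$ be the closed stratum, with ideal $J$ and open complement $j$. Choose $n$ such that $u^{\otimes n}$ vanishes on $Z$ and on its complement. The layers of the tower $\mathrm{cofib}(J^{\otimes l}\to\OO)$ are connective $\OO_Z$-modules. The bound of the first paragraph, applied on $Z$ with an affine cover of $Z$, holds for any countably presented flat sheaf in place of $F^{\otimes i}$. So $u^{\otimes n'}$ lifts to $L=\lim_lJ^{\otimes l}$ for $n'\gg0$.

On an affine chart, the Koszul complex on generators of $J$ is a finite extension of $\OO_Z$-modules. Tensoring with it therefore makes the tower $J^{\otimes l}$ pro-zero. Computing $L$ on a \v{C}ech nerve, we get $L\simeq j_*j^*L$. Hence $u^{\otimes n}\otimes L=0$, and so $u^{\otimes(n+n')}=0$.
\end{proof}

\subsection{Points of positive characteristic}
Having bounded products passes to quasi-compact opens, descends along finite locally free covers, and glues along \'etale neighbourhood squares \cite[\S3]{Hall}. By the induction principle \cite[Thm.\ E]{HR17}, it therefore descends along surjections which are representable, separated, quasi-finite, flat and finitely presented. In particular, it is Zariski local.

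\begin{Lem}\label{Lem:Local}
Let $x\in X$ be a point of positive characteristic whose geometric stabilizer does not contain $\G_a$. Then $x$ has a quasi-compact open neighbourhood with bounded products.
\end{Lem}

\begin{proof}
Over a finite extension of the residue field, the residual gerbe $\mathscr{G}_x$ becomes $BH$, where $H^0_{\mathrm{red}}$ is a torus $T$. The map $BT\to\mathscr{G}_x$ is finite and syntomic. By \cite[Thms.\ 1.4--1.6]{AHHR}, it extends to an affine syntomic map $X'\to X$ with $X'$ linearly fundamental, hence of cohomological dimension zero. Replace $X'$ by the open and closed part where the relative dimension is zero. Its image is open, contains $x$, and has bounded products by Lemma \ref{Lem:Hall} and descent.
\end{proof}

\subsection{The criterion}
\begin{Thm}\label{Thm:Stack}
For a stack $X$, the following are equivalent.
\begin{enumerate}
\item $\Phi\colon\Str(X)\to\Alg(X)$ is an equivalence.
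\item $\Phi$ is essentially surjective.
\item $\Phi$ is full.
\item $\Psi$ is an equivalence.
\item $X$ is not poorly stabilized, and $X[1/N]$ has finite cohomological dimension for some $N\geq1$.
\end{enumerate}
In this case $\Phi_\RR$ is an equivalence for every $\RR$. If $X$ has finitely presented inertia, the first half of \textup{(5)} implies the second.
\end{Thm}

\begin{proof}
Each of (1)--(4) implies (5), by Proposition \ref{Prop:Nec}. If (5) holds, then $X$ is covered by $X[1/N]$ and finitely many opens as in Lemma \ref{Lem:Local}, so it has bounded products. Now apply Proposition \ref{Prop:Compare} and Lemma \ref{Lem:Adm}(3).

For the last claim, the pullback of the inertia to $U$ descends to an affine group scheme of finite type over a finitely generated ring. Its geometric fibres have a bounded number of components. The locus of non-smooth fibres is constructible and has no points of characteristic zero, so it lies over finitely many primes. Suppose that $X$ is not poorly stabilized. Then, for suitable $N$, every geometric stabilizer of $X[1/N]$ in characteristic $p>0$ is an extension of a finite group of order prime to $p$ by a torus. A stack with finitely presented inertia and such stabilizers has finite cohomological dimension, by \cite[Thm.\ C]{HR15}.
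\end{proof}

\begin{Exm}
The second half of (5) is needed in general. Let $B\subset\prod_p\F_p[t^p]$ consist of the sequences which agree with a fixed rational number for almost all $p$, and let $\G_a$ act by translating $t$. The stack $[\Spec B/\G_a]$ has stabilizers $\alpha_p$ in every characteristic $p>0$. So it is not poorly stabilized, but it violates (5).
\end{Exm}

\begin{Thm}\label{Thm:Group}
Let $G$ be a flat affine group scheme of finite presentation over $k$, and $R$ a simplicial $k$-algebra. The following are equivalent.
\begin{enumerate}
\item $\Phi\colon\Str^G_R\to\Alg^G_R$ is an equivalence.
\item Every object of $\Alg^G_R$ has a strict model.
\item No geometric fibre of $G$ of positive characteristic over $\Spec\pi_0R$ contains $\G_a$.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{Prop:Nec}. Assume (3). Let $I$ be the kernel of the map from the level-zero ring $R_0$ to $\pi_0R$, and put $k'=(1+I)^{-1}R_0$. For each strict $R$-algebra $A$, the levelwise localization $A\to A\otimes_{R_0}k'$ is a weak equivalence. We may thus replace $k$ by $k'$ and $R$ by $R\otimes_{R_0}k'$.

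Now every closed point of $\Spec k$ lies in $\Spec\pi_0R$. So every point of $BG$ of positive characteristic lies in an open as in Lemma \ref{Lem:Local}. These opens are not poorly stabilized, by Propositions \ref{Prop:Compare} and \ref{Prop:Nec}. Hence $BG$ is not poorly stabilized. It has finitely presented inertia, so Theorem \ref{Thm:Stack} applies.
\end{proof}

\begin{Cor}\label{Cor:Glob}
Suppose that \textup{(3)} holds for $R=k$. For any derived $k$-scheme $S$, the category of $G$-schemes affine over $S$ is opposite to $\lim_{\Spec R\to S}(\Str^G_k)_{R/}$.
\end{Cor}

\begin{proof}
Take coslices in the equivalence $\Str^G_k\simeq\Alg^G_k$, and pass to the limit.
\end{proof}

For $G=\G_m$ over $\Z$, this is \cite[Thm.\ 4.6.2]{Hekking}.

\section{Reductive groups}\label{Sec:Red}
Until \S\ref{Par:End}, let $k$ be a regular Noetherian ring and $G=\SL_n$. We aim to show that every hfp object of $\Alg^G_k$ is admissible.

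Let $B$ be a finitely generated discrete $k$-algebra with $G$-action, and $M$ a finitely generated equivariant $B$-module. We use the following facts \cite{FvdK}, \cite[\S10]{vdK}, \cite{Alper}. The $k$-algebra $B^G$ is finitely generated. Each $H^i(G,M)$ is a finitely generated $B^G$-module. The map $\Spec B\to\Spec B^G$ is surjective and sends $G$-stable closed subsets to closed subsets.

A \emph{lattice} is a representation of $\SL_{n,\Z}$ which is finite free over $\Z$. We refer to \cite{Jantzen} for costandard modules $\nabla(\mu)$, simple modules $L(\mu)$, Frobenius twists $(-)^{(r)}$, Steinberg modules $\St_r=\nabla((p^r-1)\rho)$ and good filtrations. For a split reductive group $H$, we write $\nabla_H=\bigoplus_\mu\nabla(\mu)$ for the finitely generated algebra of functions on its basic affine space. Recall that tensor products preserve good filtrations. Over a field, $V$ has a good filtration if and only if $V\otimes\nabla_G$ is \emph{acyclic}, meaning that its higher cohomology vanishes.

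\subsection{A vanishing lemma}
The next lemma is deduced from \cite{vdK} by passing to a Grosshans hull and a Frobenius kernel, a method used in \cite{TvdK}.

\begin{Lem}\label{Lem:Van}
Given finitely many pairs $(B,M)$ as above, there is a nonzero lattice $P$ such that all $P\otimes M$ are acyclic.
\end{Lem}

\begin{proof}
Taking products, we reduce to one pair. Choose a lattice $E$ and an equivariant surjection $k\otimes S\to B$, where $S=\Sym_\Z(E)$. We first find a nonzero lattice $P_0$ such that $P_0\otimes S$ has a good filtration. By \cite[II.B.9]{Jantzen}, this can be checked over each $\bar\F_p$.

For almost all $p$, the exterior powers of $E$ have good filtrations. By the Koszul resolution of $S$ and induction on the degree, $S$ then has one too.

Fix one of the remaining primes and work over $\bar\F_p$. By \cite{Grosshans}, see also \cite{TvdK}, the algebra $S$ has an exhaustive increasing $G$-stable filtration with the following property: $\gr S$ embeds in a finitely generated $G$-algebra $H$ with good filtration, and contains all $p^r$th powers of $H$, for some $r$. Let $G_r$ be the Frobenius kernel. Then
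\[
(\St_r\otimes\gr S\otimes\nabla_G)^{G_r}=N^{(r)}
\]
for a finitely generated equivariant module $N$ over $H\otimes\nabla_G$. This algebra has a good filtration, so $\St_s^{\otimes2}\otimes N$ is acyclic for $s\gg0$ by \cite[Prop.\ 1.4]{vdK}. Since $\St_r$ is $G_r$-injective, the Hochschild--Serre spectral sequence shows that
\[
\St_r\otimes(\St_s^{\otimes2})^{(r)}\otimes\gr S\otimes\nabla_G
\]
is acyclic. The same then holds with $S$ in place of $\gr S$. Tensoring with $\St_r$ once more, we see that $\St_{r+s}^{\otimes2}\otimes S$ has a good filtration. Let $P_0$ be the tensor product, over these finitely many primes, of the lattices $\nabla((p^{r+s}-1)\rho)^{\otimes2}$.

Next, homogenize: write $M=M'/(z-1)$ for a finitely generated graded equivariant $k\otimes S[z]$-module $M'$. The Koszul homology $\pi_*(M'\otimes_{S[z]}\Z)$ is finitely generated over $k$. Induct on the number of its nonzero graded pieces, using the map $S[z]\otimes M'_d\to M'$ for the lowest degree $d$. This exhibits $M'$, in the derived category, as a finite iterated extension of objects $(S[z]\otimes V)[i]$, where $i\geq0$ and $V$ is a $G$-module finitely generated over $k$.

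For $a\gg0$, the tensor identity and Kempf's vanishing theorem filter each $\nabla(a\rho)\otimes V$ by the modules $\nabla(a\rho+\mu)\otimes V_\mu$, with trivial action on the weight spaces $V_\mu$. So for $P=P_0\otimes\nabla(a\rho)$, each $P\otimes S[z]\otimes V$ is acyclic. Hence $P\otimes M'$ is acyclic. So is $P\otimes M$, because $z-1$ is injective on $M'$.
\end{proof}

\subsection{Symmetric algebras of perfect complexes}
Let $C$ be a finitely generated $k$-algebra with $G$-action which is a domain. Let $N$ be a connective perfect equivariant $C$-module such that all $N_i=\pi_iN$ are projective, of ranks $r_i$. Put $r=\sum_{i\geq1}r_i$. If $C$ has characteristic zero, assume that all primes $\leq2r\cdot r!$ are invertible in $C$.

\begin{Lem}\label{Lem:Sym}
There is a finitely generated equivariant module $M'$ over a finitely generated $G$-algebra, such that for every lattice $P$ with $P\otimes M'$ acyclic we have
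\[
H^a(G,P\otimes\pi_j\Sym_C(N))=0\qquad\text{for all }j\geq0\text{ and }a>j/2+r!.
\]
\end{Lem}

\begin{proof}
Let $k_0$ be $\F_p$ if $C$ has characteristic $p>0$, and otherwise $\Z$ with the above primes inverted. Put $H=\prod_{i\geq1}\GL_{r_i}$ over $k_0$. The frame bundles of the $N_i$ give an exact tensor functor $\EE$ from $H$-modules to equivariant $C$-modules.

The Postnikov filtration of $N$ induces a finite equivariant filtration of $\Sym^d(N)$, with associated graded $\Sym^d(\bigoplus N_i[i])$. It splits after forgetting the action, so its spectral sequence degenerates. Thus $\pi_j\Sym^d(N)$ is a finite extension of summands of the modules
\[
\Sym(N_0)\otimes_C\EE(V_{j,m}),\qquad V_{j,m}=\pi_j\Sym^m_{k_0}\Big(\bigoplus\nolimits_{i\geq1}k_0^{r_i}[i]\Big).
\]
Here $V_{j,m}$ is a finitely generated polynomial representation of degree $m$, which vanishes for $m>j$. Say that an $H$-module $V$ has \emph{defect} $\leq b$ if $H^a(G,P\otimes\Sym(N_0)\otimes_C\EE(V))=0$ for $a>b$. It suffices to bound the defect of $V_{j,m}$ by $m/2+r!$.

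For a weight $\nu$ of $H$, let $h(\nu)$ be its pairing with the sum of the positive coroots. This integer is nonnegative for dominant $\nu$ and strictly increasing for the dominance order. It is at most $rm$ on the weights of $V_{j,m}$.

Suppose that $k_0=\F_p$, and choose $s$ with $p^s\geq2r$. By Steinberg's tensor product theorem, the composition factors of $V_{j,m}$ are of the form $L(\nu_0)\otimes L(\mu)^{(s)}$, where $\nu_0$ lies in a finite set independent of $j,m$, and $h(\mu)\leq m/2$. Take
\[
M'=\bigoplus\nolimits_{\nu_0}\Sym(N_0)\otimes_C\EE\big(L(\nu_0)\otimes\nabla_H^{(s)}\big),
\]
a module over $\Sym(N_0)\otimes_C\EE(\nabla_H^{(s)})$. Then all $L(\nu_0)\otimes\nabla(\mu)^{(s)}$ have defect $\leq0$. The composition factors of $\nabla(\mu)/L(\mu)$ have highest weights smaller than $\mu$. By induction, $L(\nu_0)\otimes L(\mu)^{(s)}$ has defect $\leq h(\mu)$, as required.

In characteristic zero, take $M'=\Sym(N_0)\otimes_C\EE(\nabla_H)$. Then all $\nabla(\mu)$ and $\nabla(\mu)/p$ have defect $\leq0$. The module $V_{j,m}$ contains a direct sum of costandard modules with finite quotient. So it remains to treat the simple modules $L(\nu)$ over $\F_p$, for $p>2r\cdot r!$ and $h(\nu)\leq rm$. By the linkage principle and the same induction, the defect of $L(\nu)$ is at most the length of a longest chain of dominant weights below $\nu$ and linked to $\nu$. On a linkage class, $h$ takes at most $r!$ values modulo $p$. Such a chain thus has length at most $r!(rm/p+1)\leq m/2+r!$.
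\end{proof}

\subsection{Degeneration to normal bundles}
We need a ring which acts on the cohomology of a truncation. Fix $m\geq0$, and put $\Lambda(A)=\pi_0\RG(G,\tau_{\leq m}A)$ for an hfp object $A\in\Alg^G_k$.

\begin{Lem}\label{Lem:Lambda}
The map $\Lambda(A)\to(\pi_0A)^G$ is finite, its kernel is nilpotent, and every element of the target has a power in the image. The $k$-algebra $\Lambda(A)$ is finitely generated. If $M$ is a bounded equivariant $\tau_{\leq m}A$-module with finitely generated homotopy modules, then each $\pi_j\RG(G,M)$ is finitely generated over $\Lambda(A)$.
\end{Lem}

\begin{proof}
Each step of the Postnikov tower is a square-zero extension. On $\pi_0\RG(G,-)$ it has square-zero kernel, and the obstruction to lifting is a derivation $\delta$ with values in $H^{i+1}(G,\pi_iA)$. This group is torsion, as $G_\Q$ is linearly reductive. So $\delta(x^l)=lx^{l-1}\delta(x)$ vanishes for suitable $l\geq1$.

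Lifting powers of generators of $(\pi_0A)^G$, we get a finitely generated subalgebra of $\Lambda(A)$ over which $(\pi_0A)^G$ is finite. All $H^a(G,\pi_iM)$, and hence all $\pi_j\RG(G,M)$, are finite over it. This applies in particular to $\Lambda(A)$.
\end{proof}

\begin{Prop}\label{Prop:Core}
Let $A\in\Alg^G_k$ be hfp. There is a constant $c$ with the following property. For every $e\geq0$ there is a nonzero lattice $P$ such that, for all $j<e/2-c$, the tower
\[
H(m)=\pi_j\RG(G,P\otimes\tau_{\leq m}\tau_{>e}A),\qquad m\geq0,
\]
is pro-zero.
\end{Prop}

\begin{proof}
\emph{Step 1: the centres.} Put $B=\pi_0A$. For a prime $\mathfrak p$ of $B^G$, choose a reduced $G$-stable closed subscheme $Z\subset\Spec B$ which is minimal among those whose image contains $\mathfrak p$. It is integral. Since $k$ is regular, $Z$ is generically a local complete intersection over $k$. So there is a dense $G$-stable open of $Z$ on which the conormal complex $N=L_{Z/A}[-1]$ is perfect and has locally free homotopy sheaves. If $Z$ has characteristic zero, shrink this open so that the primes required in Lemma \ref{Lem:Sym} are invertible.

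By minimality, the image of the complement is a closed set which misses $\mathfrak p$. Choose $f\in B^G\smallsetminus\mathfrak p$ vanishing on it. Then Lemma \ref{Lem:Sym} applies to $C=\OO(Z_f)$ and $N$. By Noetherian induction, finitely many of the sets $V(\mathfrak p)\cap D(f)$ cover $\Spec B^G$. Fix these, and let $c$ be the maximum of the corresponding numbers $r!$.

For each of them, let $R$ be the derived extended Rees algebra of $A_f\to C$ \cite[\S6]{Hekking}. It is a graded $A_f[t^{-1}]$-algebra, with $t^{-1}$ in degree $-1$. Its degree-zero part is $A_f$, and $t^{-1}\pi_0R_1$ is the ideal of $Z_f$. It carries a $G$-action, since its formation commutes with base change. By \cite[Thm.\ A]{HKR}, we have $R/t^{-1}\simeq\Sym_C(N)$ equivariantly. As $N$ is perfect, $C$ is hfp over $A_f$. Since $R$ corepresents the functor $R'\mapsto\Alg_{A_f}(C,(R'/t^{-1})_0)$ on graded algebras, it is hfp as well.

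\emph{Step 2: divisibility by $t^{-1}$.} Fix $e$. Put $M=\tau_{>e}R$, and let $\overline M$ be the cofibre of $t^{-1}$ on $M$. Then $\overline M$ is $(e+1)$-connective, $\pi_{e+1}\overline M$ is a finitely generated $\pi_0R$-module, and $\pi_i\overline M=\pi_i\Sym_C(N)$ for $i\geq e+2$. By Lemmas \ref{Lem:Van} and \ref{Lem:Sym}, there is one nonzero lattice $P$ such that, for all our centres and all $i$,
\[
H^a(G,P\otimes\pi_i\overline M)=0\qquad\text{for }a>i/2+c.
\]
Fix $j<e/2-c$. It follows that $\pi_j\RG(G,P\otimes\tau_{\leq m}\overline M)=0$ for all $m$.

Consider the graded groups $\widetilde H(m)=\pi_j\RG(G,P\otimes\tau_{\leq m}M)$. The cofibre $(\tau_{\leq m}M)/t^{-1}$ is $(m+1)$-truncated, so the map to it from $\tau_{\leq m+1}M$ factors through $\tau_{\leq m+1}\overline M$. Hence $\widetilde H(m+1)$ maps into $t^{-1}\widetilde H(m)$. Iterating,
\begin{equation}\label{Eq:Div}
\mathrm{im}\big(\widetilde H(m+l)_0\to\widetilde H(m)_0\big)\subset t^{-l}\widetilde H(m)_l .
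\end{equation}

\emph{Step 3: Krull's intersection theorem.} Fix $m$. Let $I_l\subset H(m)$ be the $\Lambda(A)$-submodule generated by the image of $H(m+l)$. These modules are finitely generated by Lemma \ref{Lem:Lambda}, so their supports stabilize. Suppose that the stable support is nonempty, and let $\mathfrak q$ be one of its generic points. For large $l$, the modules $(I_l)_{\mathfrak q}$ are nonzero and of finite length. Hence $\bigcap_l(I_l)_{\mathfrak q}\neq0$.

Lift $\mathfrak q$ to a prime of $B^G$, and take a centre for which this lift lies in $V(\mathfrak p)\cap D(f)$. Let $\tilde f\in\Lambda(A)$ lift a power of $f$. Then $\Lambda(R)_0=\Lambda(A)[1/\tilde f]$ and $\widetilde H(m)_0=H(m)[1/\tilde f]$. The ideal
\[
\mathfrak a=\sum\nolimits_{i>0}t^{-i}\Lambda(R)_i\subset\Lambda(R)_0
\]
maps to invariants which vanish on $Z_f$. These lie in $\mathfrak p_f$, so $\mathfrak a$ lies in the localization of $\mathfrak q$.

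By Lemma \ref{Lem:Lambda}, the graded algebra $\Lambda(R)$ and its graded module $\widetilde H(m)$ are finitely generated. Given $b$, once $l$ is large, every element of $\widetilde H(m)_l$ is therefore a sum of products of $b$ elements of positive degree in $\Lambda(R)$ with an element of nonnegative degree in $\widetilde H(m)$. So $t^{-l}\widetilde H(m)_l\subset\mathfrak a^b\widetilde H(m)_0$. By \eqref{Eq:Div}, we get
\[
\bigcap\nolimits_l(I_l)_{\mathfrak q}\subset\bigcap\nolimits_b\mathfrak q^bH(m)_{\mathfrak q}=0,
\]
a contradiction. Thus $I_l=0$ for large $l$.
\end{proof}

\subsection{The finitely presented case}\label{Par:End}
We return to a general group $G$.

\begin{Thm}\label{Thm:Red}
\leavevmode
\begin{enumerate}
\item Let $k$ be a regular Noetherian ring and $G\subset\SL_{n,k}$ a flat closed subgroup with affine quotient. Then $\Phi\colon\Str^G_k\to\Alg^G_k$ is an equivalence on the full subcategories of hfp algebras.
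\item Let $G$ be an affine group scheme of finite type over a field $k$. If $k$ has characteristic zero or $(G_{\bar k})^0_{\mathrm{red}}$ is reductive, then the same conclusion holds. Otherwise some hfp object of $\Alg^G_k$ has no strict model.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\SL_n$ act on the space of matrices $\Mat_n$ by left multiplication, and let $\OO(\Mat_n)_d$ be the forms of degree $d$. For any nonzero lattice $P$, the vector bundles $W_d=(P\otimes\OO(\Mat_n)_d)^\vee$ generate the $\SL_n$-modules. Indeed, for any module $V$, evaluation at the identity matrix is surjective as a map
\[
(\OO(\Mat_n)\otimes V)^{\SL_n}[1/{\det}]=(\OO(\GL_n)\otimes V)^{\SL_n}\to V.
\]
So $V$ is a quotient of a sum of modules $\OO(\Mat_n)_d^\vee$. Apply this to $P\otimes V$, and use the surjection $P^\vee\otimes P\otimes V\to V$.

In (1), the map $g\colon BG\to B\SL_n$ is smooth and affine. Hence the vector bundles $g^*W_d$ generate the sheaves on $BG$, and $g_*$ preserves hfp algebras. Let $A\in\Alg^G_k$ be hfp, and apply Proposition \ref{Prop:Core} to $g_*A\otimes\OO(\Mat_n)$. For each $e$ we obtain $P$ such that, for all $d$,
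\[
\RHom(g^*W_d,\tau_{>e}A)\simeq\lim_m\RG\big(\SL_n,P\otimes\OO(\Mat_n)_d\otimes\tau_{\leq m}\tau_{>e}g_*A\big)
\]
has no homotopy in degrees $<e/2-c-1$. Since $c$ is independent of $e$, Lemma \ref{Lem:Adm}(2) shows that $A$ is admissible. Proposition \ref{Prop:Compare} now gives (1).

In (2), the case of characteristic zero follows from Theorem \ref{Thm:Group}. Let $k$ have positive characteristic, and put $G'=(G_{\bar k})^0_{\mathrm{red}}$. If $G'$ is reductive, embed $G$ in some $\SL_n$. The quotient of $\SL_n$ by a reductive subgroup is affine \cite[\S9]{Alper}, and $\SL_n/G'\to\SL_n/G_{\bar k}$ is finite, flat and surjective. So $\SL_n/G$ is affine, and (1) applies.

If $G'$ is not reductive, choose a copy of $\G_a$ in its unipotent radical $R_u$. As $G'/R_u$ and $R_u/\G_a$ are affine, so is $G'/\G_a$. Since $G_{\bar k}/G'$ is finite, $G_{\bar k}/\G_a$ is affine too. Let $K/k$ be a finite extension over which this copy of $\G_a$ is defined. Then $h\colon B\G_{a,K}\to BG$ is affine and syntomic. For $A$ as in Proposition \ref{Prop:GaEx}, the algebra $h_*A$ is thus hfp over $k$. If it had a strict model, \eqref{Eq:Star} would give a map $V\to h_*A$ from a sheaf, surjective on $\pi_0$. Its adjoint $h^*V\to A$ would contradict Proposition \ref{Prop:GaEx}.
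\end{proof}

\end{document}
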